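\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\boldsymbol{\lambda}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Res}{\operatorname{Res}}

\title{\bf Multi-indexed Elliptic Biorthogonal Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the multi-indexed Askey-Wilson polynomials of Odake and Sasaki
are the point $u=u'=0$ of a family with two more parameters, which lives on an
elliptic curve. Its members are Casoratians of terminating ${}_{12}V_{11}$
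series, formed from any number of seed solutions of eight types, including all
six twists. We determine their degrees, second order difference equations and
shift relations, and we prove their biorthogonality with explicit norms.
No assumption is made on the zeros of the denominator. The two bases $p$ and
$q$ can carry two independent multi-indices.
\end{abstract}

\section{Introduction}

This paper extends the multi-indexed Askey-Wilson polynomials of Odake and
Sasaki \cite{os} to the elliptic level. Exceptional and multi-indexed
orthogonal polynomials \cite{gkm,os2} are eigenfunctions of second order
operators, although some degrees are missing from their sequence. They are
produced from a classical family by Darboux transformations. The seeds, called
virtual states, come from twisting the parameters, and the multi-index $\D$
lists the seeds used. The Askey-Wilson system has six twists, two of which are
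used in \cite{os}. Orthogonality is obtained there when the denominator
polynomial $\Xi_{\D}$ has no zeros in a certain strip, or when the resulting
residues cancel. Eigenstates and pseudo virtual states have also served as
seeds \cite{gos}. Recurrence relations, equivalences and further families
within the Askey scheme were studied in \cite{odake}.

The classical theory continues above the Askey scheme with the biorthogonal
rational functions of Rahman and Wilson \cite{rahman}, and then with the
elliptic functions of Spiridonov and Zhedanov \cite{sz}, whose continuous
biorthogonality is due to Spiridonov \cite{sp}. These functions solve
generalised eigenvalue problems. Spectral transformations of such problems go
back to \cite{zh,sz}. The closest work to ours is that of Luo and Tsujimoto
\cite{lt}, who used Darboux transformations of a generalised eigenvalue problem
to obtain exceptional Hendriksen-van Rossum polynomials. We know of no
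published multi-indexed version of Rahman's functions or of the elliptic ones.

We add to the Askey-Wilson parameters $a_1,\ldots,a_4$ two parameters $u,u'$,
which determine the elliptic nome $p=a_1a_2a_3a_4uu'/q$. For every multi-index
we obtain theta functions $\Xi_{\D}$ and $P_{\D,n}$, with their degrees,
difference equations and shift relations (Theorem \ref{th:alg}). They give a
biorthogonal system for the elliptic beta density divided by
$\Xi_{\D}(q^{1/2}z)\Xi_{\D}(q^{-1/2}z)$, with norms in product form
(Theorem \ref{th:bi}). The zeros of $\Xi_{\D}$ may lie anywhere and have any
multiplicity; they only affect the choice of contour. Spiridonov's two-index
biorthogonality extends as well, with one multi-index for each base
(Theorem \ref{th:two}). At $u=u'=0$ we recover the Askey-Wilson results of
\cite{os}, now with all six twists allowed together.

The use of twists and Casoratians follows \cite{os}, and complex contours were
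used for exceptional Laguerre and Hermite polynomials in \cite{dp}. Two points
need new arguments. First, there is no Hamiltonian. Its place is taken by a
pencil of operators which shift $(u,u')$, so that two different denominators
enter the deformed equation. Secondly, the intermediate Darboux steps create
poles over which we have no control. We compute the norms on a contour adapted
to all these poles, and then show that a change of contour cannot alter a norm
without destroying an orthogonality relation.

The plan is as follows. Section two contains the notation, the contours and
the general deletion step. The original system and its discrete symmetries are
treated in \S\,\ref{sec:org} and \S\,\ref{sec:twist}. The multi-indexed
functions are constructed in \S\,\ref{sec:forms}, and their biorthogonality is
proved in \S\,\ref{sec:bi} and \S\,\ref{sec:two}. The Askey-Wilson case is
derived in \S\,\ref{sec:AW}. Section four gives a summary and comments.
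Two determinant calculations are placed in the Appendix.

\section{Formulation}

\subsection{Theta functions and Casoratians}

Let $0<|p|,|q|<1$ be multiplicatively independent, and fix their logarithms.
Put $\gamma=\log q$ and $z=e^{\ii x}$. All functions are meromorphic in $x$,
and $z\to q^hz$ means $x\to x-\ii h\gamma$. We write
\[
 Tf(z)=f(qz),\qquad \partial f(z)=f(q^{1/2}z)-f(q^{-1/2}z).
\]
A function is \emph{symmetric} if it is invariant under $z\to1/z$. It is
\emph{elliptic} if it is single-valued in $z$ and invariant under $z\to pz$.
A tilde denotes the exchange of $p$ and $q$, and $\propto$ means equality up
to a non-zero factor independent of $z$. Define
\[
 \theta(z)\eqdef(z;p)_\infty(p/z;p)_\infty,\quad
 (z)_n\eqdef\prod_{k=0}^{n-1}\theta(q^kz),\quad
 \Gamma(z)\eqdef\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz}.
\]
Several arguments, or a sign $\pm$, indicate a product. We use constantly
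\[
 \theta(pz)=\theta(1/z)=-z^{-1}\theta(z),\quad
 \Gamma(qz)=\theta(z)\Gamma(z),\quad \Gamma(z)\Gamma(pq/z)=1,
\]
and $1/\Gamma(z^{\pm2})=\theta(z^2)\tilde\theta(z^{-2})$. Let $\Theta_n$ be
the space of symmetric holomorphic functions on $\mathbb{C}^*$ with
$f(pz)=(pz^2)^{-n}f(z)$. It has dimension $n+1$ for $n\ge0$ and is zero for
$n<0$. For a list of parameters $t=(t_r)$ put
\[
 \Delta(z;t)\eqdef\frac{\prod_r\Gamma(t_rz^{\pm1})}{\Gamma(z^{\pm2})},\quad
 V(z;t)\eqdef\frac{\prod_r\theta(t_rz)}{\theta(z^2,qz^2)},\quad
 \varphi(z)\eqdef z^{-1}\theta(z^2),\quad
 \chi(z)\eqdef e^{-x^2/\gamma}.
\]
The Gaussian satisfies $\chi(q^hz)=q^{h^2}z^{2h}\chi(z)$.

With $h_i=i-\frac{M+1}2$ and $z_i=q^{h_i}z$, define
\[
 \W[f_1,\ldots,f_M]\eqdef\det\bigl(f_j(z_i)\bigr)_{1\le i,j\le M},\qquad
 \varphi_M(z)\eqdef\prod_{1\le i<k\le M}\varphi\bigl(q^{(h_i+h_k)/2}z\bigr).
\]
The Casoratian vanishes identically exactly when the $f_j$ are linearly
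dependent over the $T$-invariant functions. It satisfies Jacobi's identity
\begin{equation}
 \W\bigl[\W[f_1,\ldots,f_M,f],\W[f_1,\ldots,f_M,g]\bigr]
 =\W[f_1,\ldots,f_M]\,\W[f_1,\ldots,f_M,f,g].
 \label{jacobi}
\end{equation}

\subsection{Analyticity requirements}

Let $t=(t_1,\ldots,t_6)$. The poles of $\Delta(z;t)$ lie among the
\emph{inner points} $t_rp^iq^j$ ($i,j\ge0$) and their reciprocals, the
\emph{outer points}. Let $Z$ be a finite union of sets $\zeta p^{\Z}$, and
$\tilde Z$ a finite union of sets $\zeta q^{\Z}$. Until \S\,\ref{sec:two},
$\tilde Z$ is empty and is omitted. Join $q^{1/2}\zeta$ to $q^{-1/2}\zeta$ for
each $\zeta\in Z$, and $p^{1/2}\zeta$ to $p^{-1/2}\zeta$ for each
$\zeta\in\tilde Z$. We call the connected components \emph{clusters}.
A cluster is \emph{free} if it contains no inner or outer point.

A cycle $C$ in $\mathbb{C}^*$ is \emph{admissible} for $(t,Z,\tilde Z)$ if its
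winding number $\ind$ is $1$ at the origin and at the inner points, is $0$ at
the outer points, and is constant on each cluster. We abbreviate
\[
 \oint_Cf\eqdef\int_Cf(z)\frac{dz}{2\pi\ii z},\qquad
 \Res_Xf\eqdef\sum_{y\in X}\Res_{z=y}\frac{f(z)}{z}.
\]

\begin{lemma}\label{lem:cycle}
If $t_rt_{r'}\notin p^{\Z}q^{\Z}$ for all $r,r'$, admissible cycles exist.
If $f$ has poles only at inner, outer and cluster points, its integrals over
two admissible cycles differ by an integer combination of the numbers
$\Res_Xf$, with $X$ a free cluster.
\end{lemma}

\begin{proof}
A cluster lies in one coset of $p^{\Z}q^{\Z}\cong\Z^2$, so it cannot contain
both an inner and an outer point. Within a coset, each set
$\zeta p^{\Z}\subset Z$ allows only one step $j\leftrightarrow j+1$ of the
exponent of $q$, and likewise for $\tilde Z$. Hence clusters have bounded size.
The points concerned form a discrete subset of $\mathbb{C}^*$. A circle about
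the origin therefore becomes admissible after adding finitely many small
circles. The second statement is the residue theorem.
\end{proof}

A cycle admissible for $((pq)^{-N}t,Z',\tilde Z')$, with $N\ge0$,
$Z'\supset Z$ and $\tilde Z'\supset\tilde Z$, is also admissible for
$(t,Z,\tilde Z)$. The residue theorem on $q^{1/2}C-q^{-1/2}C$ gives
\begin{equation}
 \oint_C\partial J=-\sum_y(\partial\ind)(y)\Res_{\{y\}}J,\qquad
 \oint_C\partial\tilde\partial J
 =\sum_y(\partial\tilde\partial\ind)(y)\Res_{\{y\}}J,
 \label{shiftC}
\end{equation}
where $y$ runs over the poles of $J$. In particular,
\begin{equation}
 \oint_C\partial\bigl(\Delta(z;q^{1/2}t)f(z)\bigr)=0
 \quad\text{if $f$ has poles only in $Z$ and $C$ is admissible for $(t,Z)$}.
 \label{exact}
\end{equation}

\subsection{Deletion of virtual states}

A \emph{three-term operator} is a combination of $T$, $1$ and $T^{-1}$ with
meromorphic coefficients. In the following form of the Darboux-Crum step the
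seeds need not be eigenfunctions.

\begin{lemma}\label{lem:crum}
Let $\K$ be a three-term operator with $\K\psi_j=c_j\psi_j^-$ for constants
$c_j$ $(1\le j\le M)$, and let $\W[\psi_1,\ldots,\psi_M]\not\equiv0$. There is
a unique three-term operator $\K'$ such that
\[
 \K'\,\W[\psi_1,\ldots,\psi_M,f]=\W[\psi_1^-,\ldots,\psi_M^-,\K f]
 \quad\text{for all $f$}.
\]
For fixed $\psi_j$ and $\psi_j^-$ it depends linearly on $\K$.
\end{lemma}

\begin{proof}
The right hand side involves $M+3$ consecutive shifts of $f$ and vanishes for
$f=\psi_j$. Exactly one $\K'$ reproduces the three highest shifts. The
remainder involves $M$ consecutive shifts and annihilates $M$ functions with
non-zero Casoratian, so it is zero.
\end{proof}

The operators we meet have the form
\begin{equation}
 \K=V(z;\varepsilon)\frac{\Xi'(q^{-1/2}z)}{\Xi(q^{1/2}z)}\,T
 +V(z^{-1};\varepsilon)\frac{\Xi'(q^{1/2}z)}{\Xi(q^{-1/2}z)}\,T^{-1}+B(z).
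 \label{form}
\end{equation}
The product $\Delta(z;\varepsilon)V(z^{\pm1};\varepsilon)$, for either choice
of sign, is the value of $-\Delta(\,\cdot\,;q^{1/2}\varepsilon)/\varphi^2$ at
$q^{\pm1/2}z$. This gives Green's identity
\begin{equation}
 \frac{\Delta(z;\varepsilon)\,(f\K g-g\K f)}{\Xi'(q^{1/2}z)\Xi'(q^{-1/2}z)}
 =\partial\Bigl(\frac{\Delta(z;q^{1/2}\varepsilon)}{\varphi^2\,\Xi\,\Xi'}\,
 \W[g,f]\Bigr).
 \label{green}
\end{equation}

\section{Multi-indexed Elliptic Biorthogonal Functions}

\subsection{Original system}
\label{sec:org}

The parameters are
\[
 \la=(a;u,u'),\quad a=(a_1,a_2,a_3,a_4),\quad b_4\eqdef a_1a_2a_3a_4,\quad
 b_4uu'=pq.
\]
Until \S\,\ref{sec:AW} we take them \emph{generic}, meaning that
$q,a_1,\ldots,a_4,u,u'$ are multiplicatively independent. A superscript $+$ or
$-$ on a quantity means that it is evaluated at
\[
 \la^+\eqdef(a;qu,q^{-1}u')\quad\text{or}\quad\la^-\eqdef(a;q^{-1}u,qu').
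\]
With $c=p/u$, the elliptic biorthogonal functions are the ${}_{12}V_{11}$ series
\begin{align}
 R_n(z;\la)&\eqdef
 \frac{(a_1a_2,a_1a_3,a_1a_4,q^{1-n}a_1u')_n}{a_1^n\,(qa_1c)_n}
 \sum_{k=0}^n\frac{\theta(q^{2k}a_1c)}{\theta(a_1c)}\,q^k\nonumber\\
 &\qquad\times
 \frac{(a_1c,qc/a_2,qc/a_3,qc/a_4,a_1z^{\pm1},q^{-n},q^{n-1}b_4)_k}
 {(q,a_1a_2,a_1a_3,a_1a_4,qcz^{\pm1},q^{n+1}a_1c,q^{1-n}a_1u')_k},
 \label{Rn}
\end{align}
and their partners are $R'_n(z)\eqdef R_n(z;a;u',u)$. Put
\[
 F_n\eqdef(q^{-n}uz^{\pm1})_nR_n\in\Theta_n,\qquad
 \psi_n\eqdef\Gamma(uz^{\pm1})R_n=\Gamma(q^{-n}uz^{\pm1})F_n.
\]
The differences of energies are replaced by the bracket
\[
 [\mu,\nu]\eqdef\mu^{-1}\theta(\mu/\nu,\,b_4\mu\nu/q)=-[\nu,\mu].
\]
For $\nu\in\mathbb{C}^*$ let $\varepsilon=(a,\,pq\nu/u,\,qu'/\nu)$ and define
\begin{gather}
 \K_\nu\eqdef V(z;\varepsilon)T+V(z^{-1};\varepsilon)T^{-1}+B(z),\qquad
 B(z)\eqdef\frac{\omega[1,\nu]-A(z)-A(z^{-1})}{\theta(uz^{\pm1}/q)},
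 \label{K}\\
 A(z)\eqdef V(z;\varepsilon)\,\theta(uz,uz/q),\qquad
 \omega=\omega(\la)\eqdef\prod_{k=1}^4\theta(a_ku/q).\nonumber
\end{gather}
As functions of $\nu$, the coefficients are combinations of $[qu'z,\nu]$,
$[qu'/z,\nu]$ and $[1,\nu]$. The addition formula for $\theta$ therefore shows
that $\K_\nu$ is a linear pencil:
\begin{equation}
 [\nu_1,\nu_2]\K_{\nu_3}+[\nu_2,\nu_3]\K_{\nu_1}+[\nu_3,\nu_1]\K_{\nu_2}=0.
 \label{pencil}
\end{equation}

We quote two results of Spiridonov \cite{sp}, in a normalisation adapted from
\cite{ros}. They are the only facts about \eqref{Rn} that we take from the
literature. The first is the difference equation $\K_{q^n}\psi_n=0$.
The second is the two-index biorthogonality
\begin{gather}
 \oint_C\Delta(z;\la)\,R_nR'_m\,\tilde R_{\tilde n}\tilde R'_{\tilde m}
 =\mathcal{N}\,h_n\tilde h_{\tilde n}\,\delta_{nm}\delta_{\tilde n\tilde m},
 \label{class}\\
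 \mathcal{N}\eqdef\frac{2\prod_{1\le r<r'\le6}\Gamma(\lambda_r\lambda_{r'})}
 {(p;p)_\infty(q;q)_\infty},\qquad
 h_n\eqdef\frac{\theta(b_4/q)}{\theta(b_4q^{2n-1})}\,
 \frac{(q)_n\prod_{1\le j<k\le4}(a_ja_k)_n}{(b_4/q)_n}.\nonumber
\end{gather}
Here $\lambda_1,\ldots,\lambda_6$ are the entries of $\la$, and $C$ is
admissible for $t=(a,q^{-n}p^{-\tilde n}u,q^{-m}p^{-\tilde m}u')$. Until
\S\,\ref{sec:two} we need only $\tilde n=\tilde m=0$.

Since $h_n\ne0$, the functions $\psi_0,\ldots,\psi_N$ are a basis of
$\mathcal{V}_N\eqdef\Gamma(q^{-N}uz^{\pm1})\Theta_N$, and
\begin{equation}
 (f,g)\mapsto\oint_C\Delta(z;a,q^{-N}u,q^{-N}u')fg
 \quad\text{is non-degenerate on $\Theta_N$}.
 \label{nondeg}
\end{equation}
We also have
\begin{equation}
 F_n(z;a;u',u)=F_n^+(z).
 \label{Fdual}
\end{equation}
Indeed both sides are orthogonal to $\Theta_{n-1}$ for the density
$\Delta(z;a,q^{1-n}u,q^{-n}u')$, which fixes them up to a factor. At $z=a_1$
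both equal $a_1^{-n}(a_1a_2,a_1a_3,a_1a_4,q^{1-n}a_1u,q^{-n}a_1u')_n$.

The next relation is closely connected with the first order difference
relations of Rains \cite{rains}. We prove it in the form needed.

\begin{lemma}\label{lem:cont}
For all $\nu$ and $n$, we have $\K_\nu\psi_n=\omega\,[q^n,\nu]\,\psi_n^-$.
\end{lemma}

\begin{proof}
The function $A$ is elliptic, with $A(q/u)=0$ and $A(u/q)=\omega[1,\nu]$.
A symmetric elliptic function cannot have a simple pole at $z^2\in p^{\Z}$.
Hence
\begin{equation}
 B(pz)=pz^2B(z),\quad
 \text{and $B$ has at most simple poles, at $z^2\in q^{\pm1}p^{\Z}$}.
 \label{B}
\end{equation}
The quotient $\K_\nu\psi_n/\psi_0^-$ is the symmetric elliptic function
\[
 A(z)\bigl(R_n(qz)-R_n(z)\bigr)+A(z^{-1})\bigl(R_n(z/q)-R_n(z)\bigr)
 +\omega[1,\nu]R_n(z).
\]
It is regular at $z^2\in p^{\Z}$, and also at $qz^2\in p^{\Z}$, where
$R_n(qz)=R_n(z)$. It is regular at $z=u$ and $z=u/q$, because $A(z^{-1})$
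vanishes at both points and the coefficient of $R_n(z)$ vanishes at the
second. Thus $\K_\nu\psi_n\in\mathcal{V}_n^-$.

For $\nu=q^m$ we have
$\Delta(z;\varepsilon)\psi_m=\Delta(z;a,q^{1-m}u')F_m$. By \eqref{class} and
\eqref{Fdual} at $\la^-$, integration against this function extracts the
coefficient of $\psi_m^-$, up to a non-zero factor. By \eqref{green} and
\eqref{exact}, this coefficient of $\K_{q^m}\psi_n$ is zero. Since also
$\K_{q^n}\psi_n=0$, the relation \eqref{pencil} shows that $\K_\nu\psi_n$ is a
multiple of $[q^n,\nu]\psi_n^-$, with a factor independent of $\nu$.

To find the factor take $z=a_1$ and $\nu=\nu_0\eqdef qa_1u'$. Then
$A(a_1)=A(a_1^{-1})=0$, so the displayed function equals
$\omega[1,\nu_0]R_n(a_1)$. From \eqref{Rn},
$R_n(a_1)/R_n^-(a_1)=[q^n,\nu_0]/[1,\nu_0]$. Hence the factor is $\omega$.
\end{proof}

\subsection{Discrete symmetries}
\label{sec:twist}

Let $S$ be one of the eight subsets of $\{1,2,3,4\}$ of even size. Put
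$a_k^S=q/a_k$ for $k\in S$ and $a_k^S=a_k$ otherwise, and define
\[
 \tau_S\eqdef\prod_{k\in S}\frac{q^{1/2}}{a_k},\qquad
 \la^S\eqdef(a^S;u/\tau_S,u'/\tau_S),\qquad
 g_S\eqdef\frac{\chi^{|S|/2}}{\prod_{k\in S}\Gamma(a_kz^{\pm1})}.
\]
The twist $\la\to\la^S$ preserves $p$. The analogue of the linear relation
between the two Hamiltonians in \cite{os} is
\begin{equation}
 g_S^{-1}\circ\K_\nu(\la)\circ g_S=\tau_S^{-1}\K_{\nu/\tau_S}(\la^S).
 \label{twist}
\end{equation}
The shift terms agree because $\varepsilon_5,\varepsilon_6$ are the same on
both sides and
\[
 g_S(qz)/g_S(z)=\tau_S^{-1}\prod_{k\in S}\theta(qz/a_k)/\theta(a_kz).
\]
For the remaining term, the poles of $B$ at $qz^2\in p^{\Z}$ come from
$-V(z;\varepsilon)\,\theta(uz)/\theta(u/qz)$. At $qz^2=1$ the last quotient is
$1$, and the twist multiplies the residue of $V$ by $\tau_S$. At $qz^2=p$ the
quotient is $-qz/u$, and the residue of $V$ is unchanged. In both cases the
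residue of $B$ is multiplied by $\tau_S$. By \eqref{B} the two sides of
\eqref{twist} differ by an element of $\Theta_{-1}=0$.

A \emph{label} is a pair $d=(S,v)$ with $v\in\Z_{\ge0}$. We attach to it
\[
 s_d\eqdef\tfrac12|S|,\quad \mu_d\eqdef\tau_Sq^v,\quad
 \omega_d\eqdef\omega(\la^S),\quad
 \psi_d\eqdef g_S\,\Gamma(uz^{\pm1}/\mu_d)\,F_v(z;\la^S).
\]
Lemma \ref{lem:cont} and \eqref{twist} give
\begin{equation}
 \K_\nu\psi_d=\omega_d\,[\mu_d,\nu]\,\psi_d^-.
 \label{seed}
\end{equation}
The label $(\emptyset,n)$ is written $n$. Labels with $|S|=2$ are called
\emph{virtual}; the types I and II of \cite{os} are $S=\{1,2\}$ and $\{3,4\}$.
Labels with $|S|=4$ correspond to pseudo virtual states. By genericity
$\omega_d\ne0$, and $[\mu_d,\mu_e]\ne0$ for $d\ne e$. For complementary sets
this uses $b_4\mu_{(S,v)}\mu_{(S^c,v')}/q=q^{v+v'+1}$.

\subsection{Explicit forms of the multi-indexed functions}
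\label{sec:forms}

A \emph{multi-index} is a list $\D=(d_1,\ldots,d_M)$ of distinct labels
$d_j=(S_j,v_j)$. Put
\begin{gather}
 m_k\eqdef\#\{j:k\in S_j\},\qquad s\eqdef\sum_js_{d_j},\qquad
 \ell\eqdef\sum_jv_j-\binom M2+\frac12\sum_{k=1}^4m_k(M-m_k),\label{ell}\\
 a_k^{\D}\eqdef q^{M/2-m_k}a_k,\qquad U\eqdef q^{-M/2}u,\qquad
 U'\eqdef q^{M/2}u'.\nonumber
\end{gather}
If all labels are virtual, $s=M$. The denominator $\Xi_{\D}$ is defined by
\begin{equation}
 \W[\psi_{d_1},\ldots,\psi_{d_M}]=\Xi_{\D}\,\varphi_M\,\chi^s\,
 \frac{\prod_{j=1}^M\Gamma(q^{(1-M)/2}uz^{\pm1}/\mu_{d_j})}
 {\prod_{k=1}^4\prod_{l=0}^{m_k-1}\Gamma(q^{(M-1)/2-l}a_kz^{\pm1})}.
 \label{Xi}
\end{equation}
A form free of gamma functions is given in \eqref{detE}. We write $\Xi_{\D,d}$
for the denominator of the list with $d$ appended; it is zero if $d\in\D$.
The \emph{multi-indexed functions} and their wavefunctions are
\[
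 P_{\D,n}\eqdef\Xi_{\D,n},\qquad \Phi_{\D,d}\eqdef\Xi_{\D,d}\,G_d(z;1),\qquad
 G_d(z;\kappa)\eqdef\chi^{s_d}\,
 \frac{\Gamma\bigl(Uz^{\pm1}/(\kappa\mu_d)\bigr)}
 {\prod_{k\in S}\Gamma(\kappa a_k^{\D}z^{\pm1})},
\]
where $d=(S,v)$.

\begin{theorem}\label{th:alg}
The following hold for every multi-index $\D$.

{\rm(i) Degrees.} $\Xi_{\D}$ is a non-zero element of $\Theta_\ell$. In
particular, for $n\notin\D$, $P_{\D,n}$ is a non-zero element of
$\Theta_{\ell+n+s-M}$.

{\rm(ii) Difference equation.} There are operators $\K_{\D,\nu}$ of the form
\eqref{form}, with
\[
 \varepsilon=(a^{\D},\,pq\nu/U,\,qU'/\nu),\qquad
 \Xi=\Xi_{\D},\qquad\Xi'=\Xi_{\D}^-,
\]
which satisfy \eqref{pencil} and, for every label $d$,
\begin{equation}
 \K_{\D,\nu}\Phi_{\D,d}=q^{M-s}\omega_d\,[\mu_d,\nu]\,\Phi_{\D,d}^-.
 \label{KD}
\end{equation}
In particular $\K_{\D,q^n}\Phi_{\D,n}=0$.

{\rm(iii) Shape invariance.} Let $e=(S_e,0)\notin\D$. Let $\D'$ be obtained by
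replacing each $d=(S,v)\in\D$ by $d'=(S,v-1+\frac12|S\triangle S_e|)$. Then
\[
 \Xi_{\D,e}(z;\la)\propto\Xi_{\D'}(z;\la^e),\qquad
 \la^e\eqdef\bigl(a^{(e)};q^{s_e-3/2}u,\,q^{s_e-1/2}u'\bigr).
\]

{\rm(iv) Duality.} $\Xi_{\D}(z;\la)\propto\Xi_{\D}(z;\la^*)$, where
$\la^*\eqdef(a;q^Mu',q^{-M}u)$. Consequently
$P^+_{\D,n}(z)\propto P_{\D,n}(z;\la^*)$. The map $\la\to\la^*$ exchanges $U$
and $U'$.
\end{theorem}

Any one label $d\notin\D$ in \eqref{KD} gives the middle coefficient of
$\K_{\D,\nu}$ explicitly. Parts (i) and (iv) are proved in the Appendix, using
only \S\,\ref{sec:org} and \S\,\ref{sec:twist}.

\begin{proof}[Proof of {\rm(ii)}]
Define $\A_{\D}f\eqdef\W[\psi_{d_1},\ldots,\psi_{d_M},f]/N_{\D}$, where
\[
 N_{\D}\eqdef\varphi_{M+1}\,\chi^s\,
 \frac{\prod_j\Gamma(Uz^{\pm1}/\mu_{d_j})}
 {\prod_k\prod_{l=0}^{m_k-1}\Gamma(q^{M/2-l}a_kz^{\pm1})}.
\]
This operator commutes with $z\to1/z$, and $\A_{\D}\psi_d=\Phi_{\D,d}$ by
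\eqref{Xi}. Lemma \ref{lem:crum} and \eqref{seed} give a unique three-term
operator with
\begin{equation}
 \K_{\D,\nu}\,\A_{\D}=q^{M-s}\A_{\D}^-\,\K_\nu.
 \label{inter}
\end{equation}
It satisfies \eqref{pencil} and \eqref{KD}. By \eqref{Xi}, the coefficient of
$T^{M/2}$ in $\A_{\D}$ is $\Xi_{\D}(q^{-1/2}z)\Lambda(z)$, with
\[
 \Lambda(z)=q^{s/4}z^{-s}\,
 \frac{\prod_j\theta\bigl(U/(\mu_{d_j}z)\bigr)\prod_k(a_k^{\D}z)_{m_k}}
 {\prod_{i=0}^{M-1}\varphi(q^{i/2}z)}.
\]
Hence
\[
 \frac{\Lambda^-(z)}{\Lambda(qz)}=q^{s-M}\,
 \frac{\theta(q^Mz^2,q^{M+1}z^2)}{\theta(z^2,qz^2)}
 \prod_k\frac{\theta(a_k^{\D}z)}{\theta(q^{M/2}a_kz)}.
\]
Comparing the highest shifts in \eqref{inter} gives the stated coefficient of
$T$. That of $T^{-1}$ follows by symmetry.
\end{proof}

Substituting \eqref{Xi} and $N_{\D}$ into \eqref{jacobi} gives, for
$d\notin\D$ and any label $f$,
\begin{equation}
 \W[\Phi_{\D,d},\Phi_{\D,f}]
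 =q^{-s/2}\varphi\,\Xi_{\D}\,G_d(z;q^{1/2})\,\Phi_{(\D,d),f}.
 \label{step}
\end{equation}
Here we used $\varphi_M(z)\varphi_{M+2}(z)
=\varphi(z)\varphi_{M+1}(q^{1/2}z)\varphi_{M+1}(q^{-1/2}z)$.

\begin{proof}[Proof of {\rm(iii)}]
We have $\Xi_{(e)}=1$. Put $\kappa=q^{s_e-1}$. For $d=(S,v)\ne e$ write
$d'=(S,v')$. Then $\mu_{d'}(\la^e)=\kappa\mu_d(\la)$. So by (i), both
$\Phi_{(e),d}$ and $\psi_{d'}(\la^e)$ belong to $G_d(z;1)\Theta_{v'}$, where
$G_d$ is formed with the multi-index $(e)$.

By (ii), $\K_{(e),\nu}-\K_{\kappa\nu}(\la^e)$ is multiplication by a function.
Apply it to $\Phi_{(e),d}$ for the six labels with $v=v'=0$. By \eqref{seed}
and \eqref{KD}, the function is a constant multiple of
$1/\theta(q^{-3/2}uz^{\pm1}/\tau_S)$ for six different sets $S$. These have
different poles, so the function is zero.

Thus $\K_{\kappa\mu_d}(\la^e)$ annihilates $\Phi_{(e),d}$ for every $d\ne e$.
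The space $G_d(z;1)\Theta_{v'}$ has the basis $\psi_{(S,w)}(\la^e)$,
$0\le w\le v'$. By \eqref{seed}, the kernel in this space is spanned by
$\psi_{d'}(\la^e)$. This proves (iii) for $M\le1$.

Finally, \eqref{step} determines each denominator from denominators with one
and two labels fewer. Up to constants, its coefficients depend only on the sets
$S$, on $a^{\D}$ and on the ratios $U/\mu_d$. These are the same for $(e,\D)$
at $\la$ as for $\D'$ at $\la^e$. Induction on $M$ completes the proof.
\end{proof}

Taking $d=e$ and $f=n$ in \eqref{step} and applying (iii), we get a first
order operator which sends $P_{\D,n}(z;\la)$ to a multiple of
$P_{\D',n+s_e-1}(z;\la^e)$. Suppose that $\D$ consists of virtual labels. Then
$\D'=\D$ for $S_e=\emptyset$ and for $S_e=\{1,2,3,4\}$, and these two cases are
the forward and backward shift relations.

\subsection{Analyticity and biorthogonality}
\label{sec:bi}

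Define the two families and the weight by
\[
 R_{\D,n}\eqdef\frac{P_{\D,n}}{(q^{-n}Uz^{\pm1})_n},\quad
 R'_{\D,m}\eqdef\frac{P^+_{\D,m}}{(q^{-m}U'z^{\pm1})_m},\quad
 w_{\D}\eqdef\frac{\Delta(z;a^{\D},U,U')}
 {\Xi_{\D}(q^{1/2}z)\,\Xi_{\D}(q^{-1/2}z)}.
\]

\begin{theorem}\label{th:bi}
Let $\D$ be any multi-index and $n,m\ge0$. Let $t=(a^{\D},q^{-n}U,q^{-m}U')$
and let $Z$ be the zero set of $\Xi_{\D}$. Cycles admissible for $(t,Z)$ exist,
and on every one of them
\begin{equation}
 \oint_Cw_{\D}\,R_{\D,n}R'_{\D,m}=\mathcal{N}\,h_{\D,n}\,\delta_{nm},\qquad
 h_{\D,n}\eqdef h_n\,q^{\binom M2+\frac s2}
 \prod_{d\in\D}\omega_d^+\,[q^n,\mu_d].
 \label{bi}
\end{equation}
The norm is non-zero for $n\notin\D$.
\end{theorem}

The following lemma will show that the norm does not depend on the cycle.
Call a linear functional on $\bigcup_N\mathcal{V}_N$ \emph{local} if there are
finitely many points of $\mathbb{C}^*$ such that it annihilates every function
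vanishing there to a sufficiently high fixed order.

\begin{lemma}\label{lem:local}
A local functional which annihilates $\psi_n$ for all $n\ne m$ also annihilates
$\psi_m$.
\end{lemma}

\begin{proof}
By \eqref{class} and \eqref{Fdual} the functional is
$f\mapsto c_0\oint\Delta(z;a,q^{-m}u')F_m^+f$ for a constant $c_0$. The poles
of $\Gamma(q^{-N}uz^{\pm1})$ are simple. By locality there is thus a non-zero
$Q\in\Theta_r$, for some $r$, such that the functional annihilates
$\Gamma(q^{-N}uz^{\pm1})Q\,\Theta_{N-r}$ for all $N$. Take $N=m+2r$. Then
\[
 c_0\oint\Delta(z;a,q^{-m-2r}u,q^{-m}u')\,(QF_m^+)\,g=0
 \qquad(g\in\Theta_{m+r}).
\]
This is the form \eqref{nondeg} on $\Theta_{m+r}$ for the parameters
$(a;q^{-r}u,q^ru')$. As $QF_m^+\ne0$, we get $c_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bi}]
Existence follows from Lemma \ref{lem:cycle}. If $n$ or $m$ is in $\D$, both
sides vanish, so assume otherwise. The integrand is
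\[
 I^{\D}_{nm}\eqdef\Psi_{\D,m}\Phi_{\D,n},\qquad
 \Psi_{\D,m}\eqdef\frac{\Delta(z;a^{\D},q^{-m}U')\,P^+_{\D,m}}
 {\Xi_{\D}(q^{1/2}z)\,\Xi_{\D}(q^{-1/2}z)}.
\]
Let $d=(S,v)\notin\D$. Apply \eqref{green} to the operator $\K^+_{\D,q^m}$,
with $f=\Phi^+_{\D,m}$ and $g=\Phi^+_{\D,d}$. Use \eqref{KD} on the left and
\eqref{step} on the right. The gamma factors with
$\varepsilon_5=pq^m/U$ cancel by the reflection formula, and we obtain
\begin{gather}
 q^{M-s}\omega_d^+[\mu_d,q^m]\,\Psi_{\D,m}\Phi_{\D,d}=\partial J_d,
 \label{dJ}\\
 J_d\eqdef q^{-s/2}\,\frac{\chi^{s_d}\,\Xi^+_{\D,d,m}}{\varphi\,\Xi_{\D}}\,
 \Delta\bigl(z;(q^{1/2}a_k^{\D})_{k\notin S},\,q^{1/2}U/\mu_d,\,
 q^{1/2-m}U'\bigr).
 \label{J}
\end{gather}

\emph{Step 1: $n\ne m$, any admissible cycle.}
Take $d=n$. Then $I^{\D}_{nm}\propto\partial J_n$, and the last factor of $J_n$
is $\Delta(z;q^{1/2}t)$. The zeros of $\varphi$ are cancelled by
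$1/\Gamma(z^{\pm2})$. So at each pole $y$ of $J_n$, the points $q^{1/2}y$ and
$q^{-1/2}y$ are both inner, both outer, or in the same cluster. The integral
vanishes by \eqref{shiftC}.

\emph{Step 2: the value on one admissible cycle.}
Let $d\ne n,m$ and $H\eqdef\Phi_{\D,n}/\Phi_{\D,d}$. We have
\[
 G_d(q^{1/2}z;1)\,G_d(q^{-1/2}z;1)
 =q^{s_d/2}\,G_d(z;q^{1/2})\,G_d(z;q^{-1/2}),
\]
so \eqref{step} can be written
\[
 \Phi_{(\D,d),n}=q^{(s+s_d)/2}\,
 \frac{\Xi_{\D,d}(q^{1/2}z)\,\Xi_{\D,d}(q^{-1/2}z)}{\varphi\,\Xi_{\D}}\,
 G_d(z;q^{-1/2})\,\partial H.
\]
Multiply this by $\Psi_{(\D,d),m}$ and compare with \eqref{J}. Together with
\eqref{dJ} this gives
\begin{equation}
 I^{\D,d}_{nm}=q^{s+s_d/2}J_d\,\partial H,\qquad
 H\,\partial J_d=q^{M-s}\omega_d^+[\mu_d,q^m]\,I^{\D}_{nm}.
 \label{parts}
\end{equation}
Summation by parts now yields
\begin{equation}
 I^{\D,d}_{nm}(z)=q^{M+s_d/2}\omega_d^+[q^m,\mu_d]\,I^{\D}_{nm}(q^{1/2}z)
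 +q^{s+s_d/2}(T-1)\bigl(J_d(z)H(q^{-1/2}z)\bigr).
 \label{rec}
\end{equation}

Call $f$ \emph{balanced} if $f(qz)/f(z)$ is elliptic. Under $z\to pz$ this
quotient is multiplied by $pq/b^2$ for $f=\Gamma(bz^{\pm1})$, by $(pq)^{-4}$
for $f=1/\Gamma(z^{\pm2})$, by $p^2$ for $f=\chi$, and by $q^{-2k}$ for
$f\in\Theta_k$. By Theorem \ref{th:alg}(i) the total multiplier is $1$ for
$I^{\D}_{nm}$. For $\Phi_{\D,d}$ it is $pq^{1-2(\ell+s-M)}/U^2$, whatever $d$
is. Hence $H$ is balanced, and so is $J_d$ by \eqref{parts}. It then follows
from \eqref{parts} that $I^{\D,d}_{nm}(z)$, $I^{\D}_{nm}(q^{1/2}z)$ and
$J_d(z)H(q^{-1/2}z)$ are elliptic multiples of one another.

Build up $\D$ one label at a time using \eqref{rec}. With $y=q^{M/2}z$ and
$\Delta=\Delta(y;\la)$, we find elliptic functions $E$ and $Y$ of $y$ such that
\begin{equation}
 I^{\D}_{nm}(z)=\Delta E=\Delta E_0+(T-1)(\Delta Y),\qquad
 E_0\eqdef\frac{h_{\D,m}}{h_m}\,R_n(y)R'_m(y).
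 \label{cohom}
\end{equation}
Choose a cycle admissible for $((pq)^{-N}t,Z')$, where $N$ is large and
$Z'\supset Z$ is such that each pole of $Y$ is joined to $q^{-1}$ times itself.
On this cycle the last term integrates to zero by \eqref{shiftC}, and
\eqref{class} gives \eqref{bi}.

\emph{Step 3: independence of the cycle.}
By Lemma \ref{lem:cycle} it remains to prove $\Res_XI^{\D}_{mm}=0$ for each
free cluster $X$. Suppose first that $X$ is disjoint from
$U^{\pm1}p^{\Z}q^{\Z}$. Then $X$ stays free when $n$ varies and $m$ is fixed.
Adding small circles around the points of $X$ preserves admissibility, so
Step 1 gives $\Res_XI^{\D}_{nm}=0$ for all $n\ne m$. These numbers are the
values at $\psi_n$ of the local functional
\[
 f\mapsto\Res_X\bigl(\Psi_{\D,m}\,\A_{\D}f\bigr).
\]
Lemma \ref{lem:local} gives $\Res_XI^{\D}_{mm}=0$. In the remaining case $X$ is
disjoint from $U'^{\pm1}p^{\Z}q^{\Z}$. By Theorem \ref{th:alg}(iv),
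$I^{\D}_{nm}(z;\la)\propto I^{\D}_{mn}(z;\la^*)$, so the first case applies at
$\la^*$.
\end{proof}

\subsection{Two multi-indices}
\label{sec:two}

The density $\Delta$ and the relation $b_4uu'=pq$ are symmetric in $p$ and
$q$. Take a second multi-index $\tilde\D$, of length $\tilde M$ and unrelated
to $\D$, and form its functions with $p$ and $q$ exchanged. Define
\begin{gather*}
 \mathbf{R}_{n\tilde n}(z)\eqdef
 R_{\D,n}(p^{\tilde M/2}z)\,\tilde R_{\tilde\D,\tilde n}(q^{M/2}z),\qquad
 \mathbf{R}'_{m\tilde m}(z)\eqdef
 R'_{\D,m}(p^{\tilde M/2}z)\,\tilde R'_{\tilde\D,\tilde m}(q^{M/2}z),\\
 \mathbf{w}(z)\eqdef
 \frac{w_{\D}(p^{\tilde M/2}z)\,\tilde w_{\tilde\D}(q^{M/2}z)}
 {\Delta(p^{\tilde M/2}q^{M/2}z;\la)}.
\end{gather*}
Let $t$ and $\tilde t$ be the lists of Theorem \ref{th:bi} for $(\D,n,m)$ and
$(\tilde\D,\tilde n,\tilde m)$, and put
$\mathbf{t}_r=t_r\tilde t_r/\lambda_r$. For integers $i,j$ the quotient
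$\Gamma(q^iy)\Gamma(p^jy)/\bigl(\Gamma(y)\Gamma(q^ip^jy)\bigr)$ is a monomial
in $y$. Since $t_r\in\lambda_rq^{M/2+\Z}$ and
$\tilde t_r\in\lambda_rp^{\tilde M/2+\Z}$, it follows that
\begin{equation}
 \frac{\Delta(p^{\tilde M/2}z;t)\,\Delta(q^{M/2}z;\tilde t)}
 {\Delta(p^{\tilde M/2}q^{M/2}z;\la)}\propto z^k\Delta(z;\mathbf{t})
 \quad\text{for some $k\in\Z$}.
 \label{merge}
\end{equation}
Thus $\mathbf{w}$ is a monomial times an elliptic beta density, divided by both
pairs of denominators.

\begin{theorem}\label{th:two}
Let $Z$ and $\tilde Z$ be the zero sets of $\Xi_{\D}(p^{\tilde M/2}z)$ and
$\tilde\Xi_{\tilde\D}(q^{M/2}z)$. Cycles admissible for
$(\mathbf{t},Z,\tilde Z)$ exist, and on every one of them
\begin{equation}
 \oint_C\mathbf{w}\,\mathbf{R}_{n\tilde n}\mathbf{R}'_{m\tilde m}
 =\mathcal{N}\,h_{\D,n}\,\tilde h_{\tilde\D,\tilde n}\,
 \delta_{nm}\delta_{\tilde n\tilde m}.
 \label{two}
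\end{equation}
\end{theorem}

\begin{proof}
Existence follows from Lemma \ref{lem:cycle}. We may assume $n,m\notin\D$ and
$\tilde n,\tilde m\notin\tilde\D$, and we follow the same three steps. In the
variable $y=p^{\tilde M/2}q^{M/2}z$ the integrand is $\Delta E\tilde E$, in the
notation of \eqref{cohom}. The functions $E,E_0,Y$ are $\tilde T$-invariant,
and $\tilde E,\tilde E_0,\tilde Y$ are $T$-invariant.

\emph{Step 1.} Let $n\ne m$ and $\tilde n\ne\tilde m$. Since $J_n$ is balanced,
$J_n(q^{-(M+1)/2}y)=\Delta Y_1$ with $Y_1$ elliptic, and
$\Delta E\propto(T-1)(\Delta Y_1)$. The same holds with tildes. Therefore
\[
 \Delta E\tilde E\propto(T-1)(\tilde T-1)(\Delta Y_1\tilde Y_1)
 =\partial\tilde\partial\mathbf{J}(z),\quad
 \mathbf{J}(z)\eqdef
 \frac{J_n(p^{(\tilde M+1)/2}z)\,\tilde J_{\tilde n}(q^{(M+1)/2}z)}
 {\Delta(p^{(\tilde M+1)/2}q^{(M+1)/2}z;\la)}.
\]
As in \eqref{merge}, the gamma factors of $\mathbf{J}$ combine into a monomial
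times $\Delta(z;(pq)^{1/2}\mathbf{t})$. Its factor
$\theta(z^2)\tilde\theta(z^{-2})$ cancels the zeros of both $\varphi$ and
$\tilde\varphi$. Let $\zeta$ be a pole of $\mathbf{J}$. Then the four points
$p^{\pm1/2}q^{\pm1/2}\zeta$ are all inner, or all outer, or both points
$p^{\pm1/2}\zeta$ lie in $Z$, or both points $q^{\pm1/2}\zeta$ lie in
$\tilde Z$. In each case $(\partial\tilde\partial\ind)(\zeta)=0$. By
\eqref{shiftC} the integral vanishes on every admissible cycle.

\emph{Step 2.} For arbitrary indices, \eqref{cohom} and its tilde version give
\[
 \Delta E\tilde E=\Delta E_0\tilde E_0+(T-1)(\Delta\tilde E_0Y)
 +(\tilde T-1)(\Delta E_0\tilde Y)+(T-1)(\tilde T-1)(\Delta Y\tilde Y).
\]
For large $N$, the poles of $\Delta$, $\Delta E_0$, $\Delta\tilde E_0$ and their
shifts are inner or outer points for $(pq)^{-N}\mathbf{t}$. Enlarge $Z$ and
$\tilde Z$ so that each pole of $Y$ is joined to $q^{-1}$ times itself, and
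each pole of $\tilde Y$ to $p^{-1}$ times itself. On a cycle admissible for
these data the last three terms integrate to zero by \eqref{shiftC}. Then
\eqref{class} gives \eqref{two}.

\emph{Step 3.} Let $X$ be a free cluster disjoint from
$\mathbf{t}_5^{\pm1}p^{\Z}q^{\Z}$, and fix $m,\tilde m$. By Step 1, the residue
sum over $X$ vanishes when $n\ne m$ and $\tilde n\ne\tilde m$. It is a local
functional of $\psi_n$, and also of $\tilde\psi_{\tilde n}$. One application of
Lemma \ref{lem:local} removes the condition $n\ne m$, and a second removes
$\tilde n\ne\tilde m$. Any other free cluster is disjoint from
$\mathbf{t}_6^{\pm1}p^{\Z}q^{\Z}$. For such a cluster we fix $n,\tilde n$ and
vary $m,\tilde m$. By Theorem \ref{th:alg}(iv) the residue sum is, up to
non-zero factors, a local functional of $\psi_m(z;\la^*)$ and of its tilde
version, so the same argument applies. Lemma \ref{lem:cycle} completes the proof.
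\end{proof}

\subsection{The Askey-Wilson case}
\label{sec:AW}

As long as $\Xi_{\D}\not\equiv0$, a cycle remains admissible under small
changes of the parameters. Hence \eqref{bi} extends by continuity to
non-generic points at which its ingredients are holomorphic.

Regard $q,a,u,u'$ as independent, so that $p=b_4uu'/q$, $p/u=b_4u'/q$ and
$p/u'=b_4u/q$. Every factor $\theta$ or $\Gamma$ whose argument is a fixed
multiple of $u$ or of $u'$ is holomorphic at $u=u'=0$, with value $1$. For
generic $q,a$ the same holomorphy holds for \eqref{Rn}, and for the determinant
and the divisor in \eqref{detE}. Cauchy's formula, on circles avoiding the
zeros of the divisor, extends it to $\Xi_{\D}$. At $u=u'=0$ the superscripts
$\pm$ have no effect, $\omega_d=1$, and
\begin{gather*}
 R_n=p_n(\cos x;a|q),\qquad [\mu,\nu]=\mathcal{E}(\mu)-\mathcal{E}(\nu),\qquad
 \K_\nu=\widetilde{\mathcal{H}}-\mathcal{E}(\nu),\\
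 \mathcal{E}(\nu)\eqdef(\nu^{-1}-1)(1-b_4\nu/q).
\end{gather*}
Here $p_n$ is the Askey-Wilson polynomial and $\widetilde{\mathcal{H}}$ is its
difference operator in the notation of \cite{os}. The density becomes the
Askey-Wilson weight $\phi_0(x;a)^2$, and $\pi\mathcal{N}h_n$ becomes the
Askey-Wilson norm $h_n^{\rm AW}$.

The Laurent coefficients of $f\in\Theta_\ell$ satisfy
$f_{k+2\ell}=p^{k+\ell}f_k$. So $\Xi_{\D}$ becomes a polynomial in $\cos x$ of
degree at most $\ell$. As $z\to0$, the $j$-th column in \eqref{detE} has order
$z^{-v_j-(M-1)s_{d_j}}$, and the ratio of consecutive entries tends to
$1/\mu_{d_j}$. The leading term is thus a non-zero Vandermonde determinant.
The divisor has a pole of order $\binom M2+\sum_k\binom{m_k}2$, so the degree
is exactly $\ell$. Passing to the limit in Theorems \ref{th:alg} and
\ref{th:bi}, and then using continuity in $a$, we obtain the following.

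\begin{corollary}
Let $u=u'=0$ and $0<q<1$, and let $\D$ mix the eight types in any way. For
generic $a$, $\Xi_{\D}$ and $P_{\D,n}$ $(n\notin\D)$ are polynomials in
$\cos x$ of degrees $\ell$ and $\ell+n+s-M$, and
$\K_{\D,1}P_{\D,n}=q^{M-s}\mathcal{E}(q^n)P_{\D,n}$. For all non-zero $a_k$
with $\Xi_{\D}\not\equiv0$, \eqref{bi} holds on every admissible cycle.
In particular, if $|a_k^{\D}|<1$ and $\Xi_{\D}$ has no zeros in
$q^{1/2}\le|z|\le q^{-1/2}$, then
\[
 \int_0^\pi\frac{\phi_0(x;a^{\D})^2\,P_{\D,n}P_{\D,m}}
 {\Xi_{\D}(q^{1/2}z)\,\Xi_{\D}(q^{-1/2}z)}\,dx
 =h_n^{\rm AW}\,q^{\binom M2+\frac s2}
 \prod_{d\in\D}\bigl(\mathcal{E}(q^n)-\mathcal{E}(\mu_d)\bigr)\,\delta_{nm}.
\]
\end{corollary}

For the types I and II, $g_S$ is the ratio of the virtual and the true
groundstates of \cite{os}, up to a $T$-invariant factor. Then \eqref{Xi}
reproduces the polynomials of \cite[\S\,3.3]{os} up to constants, and the
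Corollary gives their degree formula, difference equation and orthogonality
relation.

\section{Summary and Comments}

The multi-indexed Askey-Wilson polynomials belong to a family of elliptic
biorthogonal functions with two more parameters. The degree formula, the second
order equation, shape invariance and the product form of the norms all persist.
The construction accepts any combination of the eight types of seeds, in either
base or in both. Setting only $u'=0$ gives $p=0$ and a multi-indexed version of
Rahman's functions. It would be natural to follow the other degenerations
classified in \cite{br}. We have not carried out the limit $q\to1$, which leads
to the Wilson case.

Odake and Sasaki asked about the compatibility of several twists
\cite[\S\,4]{os}. By the Corollary all six are compatible algebraically.
Orthogonality on the real interval follows from conditions on the final
parameters and the final denominator alone, with none on the intermediate steps.

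Theorems \ref{th:bi} and \ref{th:two} concern bilinear forms given by contour
integrals. As in the undeformed elliptic theory, the contour depends on $n$ and
$m$, and we do not claim positivity or Hilbert space completeness. Nor have we
described explicitly the parameters for which the unit circle is admissible.

\appendix
\section{Two Determinant Calculations}

In this Appendix $h_i=i-\frac{M+1}2$ and $z_i=q^{h_i}z$, as in the definition
of the Casoratian, and
\[
 r_i(b)\eqdef\frac{\Gamma(bz_i^{\pm1})}{\Gamma(q^{(1-M)/2}bz^{\pm1})}
 =(bz_1)_{i-1}\,(b/z_M)_{M-i}.
\]
We write $\la^{(l)}=(a;q^{-l}u,q^lu')$ and use the superscript $(l)$
accordingly.

\begin{proof}[Proof of Theorem \ref{th:alg}{\rm(i)}]
Suppose $\sum_jc_j\psi_{d_j}=0$ with $T$-invariant $c_j$. Fix $j$ and apply
$\K^{(M-2)}_{\nu_{M-1}}\cdots\K^{(0)}_{\nu_1}$, where the $\nu$'s are the
$\mu_{d_k}$ with $k\ne j$. By \eqref{seed} only a non-zero multiple of
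$c_j\psi_{d_j}^{(M-1)}$ survives, so $c_j=0$. Hence $\Xi_{\D}\not\equiv0$.

Put $\hat a_k=pq/a_k$. Extracting the gamma factors from the columns turns
\eqref{Xi} into
\begin{gather}
 \det(E_{ij})=\Xi_{\D}\cdot\varphi_M
 \prod_{k=1}^4\prod_{l=1}^{m_k-1}(\hat a_kz_1,\hat a_k/z_M)_l,
 \label{detE}\\
 E_{ij}\eqdef F_{v_j}(z_i;\la^{S_j})\,\bigl(q^{h_i^2}z^{2h_i}\bigr)^{s_{d_j}}\,
 r_i(u/\mu_{d_j})\prod_{k\in S_j}r_i(\hat a_k).\nonumber
\end{gather}
We call the factor multiplying $\Xi_{\D}$ the divisor. The entries $E_{ij}$ are
holomorphic on $\mathbb{C}^*$. The map $z\to1/z$ reverses the order of the rows
and multiplies $\varphi_M$ by $(-1)^{\binom M2}$, so $\Xi_{\D}$ is symmetric.

Under $z\to pz$, $r_i(b)$ is multiplied by
$(-p^{1/2}z)^{1-M}(\sqrt{pq}/b)^{2h_i}$. Therefore $E_{ij}$ is multiplied by
\[
 (pz^2)^{-v_j}\,(-p^{1/2}z)^{(1-M)(1+|S_j|)}\,(\sqrt{pq}/u)^{2h_i}.
\]
The last factor is independent of $j$, and $\sum_ih_i=0$. So the determinant
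has the multiplier of $\Theta_{\ell_1}$, with
$\ell_1=\sum_jv_j+\binom M2+(M-1)s$. The divisor has that of $\Theta_{\ell_2}$,
with $\ell_2=2\binom M2+\sum_k\binom{m_k}2$. We have $\ell_1-\ell_2=\ell$.

It remains to show that $\Xi_{\D}$ has no poles. A holomorphic determinant
vanishes to order at least the corank of its matrix. By genericity the zeros of
the divisor can be treated one family at a time.

The factor $\theta(q^l\hat a_kz_1)$ occurs $m_k-1-l$ times in the divisor. At
its zeros $r_i(\hat a_k)=0$ for $i\ge l+2$. So $m_k$ columns are supported on
$l+1$ rows, and the corank is at least $m_k-1-l$. The factors
$\theta(q^l\hat a_k/z_M)$ follow by symmetry.

At a zero of $\varphi_M$, the order is the number of pairs $i<k$ with
$z_iz_k\in p^{\Z}$. These pairs share the same $i+k$, so they are disjoint.
It suffices to show that the two rows of each pair are proportional. By
quasi-periodicity we may assume $z_iz_k\in\{1,p\}$. Put $\delta=k-i$, so that
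\[
 r_k(b)/r_i(b)=(bz_i)_\delta/(b/z_k)_\delta,\qquad
 q^{h_k^2-h_i^2}z^{2(h_k-h_i)}=(z_iz_k)^\delta.
\]
If $z_iz_k=1$, the two rows are equal. If $z_iz_k=p$, then
$F_v(z_k)=q^{-\delta v}F_v(z_i)$ and $r_k(b)/r_i(b)=\eta b^{-\delta}$, where
$\eta=(-p/z_i)^\delta q^{-\binom\delta2}$ satisfies $\eta^2=(pq)^\delta$. Since
$|S_j|$ is even, this gives $E_{kj}=\eta u^{-\delta}E_{ij}$ for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:alg}{\rm(iv)}]
By \eqref{Fdual} at the twisted parameters,
\begin{equation}
 \psi_d(z;\la^*)=\Gamma(q^Mu'z^{\pm1}/\mu_d)\,\Gamma(pq^M\mu_dz^{\pm1}/u)\,
 \psi_d^{(M-1)}(z).
 \label{star}
\end{equation}
In $\K^{(l-1)}_\nu$, the coefficient of $T$ vanishes at a point $y$ if
$\nu=q^lu'y$, and that of $T^{-1}$ vanishes there if $\nu=q^lu'/y$. Fix a
generic $z$ and a row index $i$, and choose
\[
 \nu_l=q^lu'/z_1\quad(1\le l\le M-i),\qquad
 \nu_l=q^lu'z_i\quad(M-i<l\le M-1).
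\]
Expand $\bigl(\K^{(M-2)}_{\nu_{M-1}}\cdots\K^{(0)}_{\nu_1}f\bigr)(z_i)$ from
the left. The first $i-1$ operators never step from $z_i$ to $qz_i$, and the
other $M-i$ never step from $z_1$ to $z_1/q$. The result is therefore a linear
combination of $f(z_1),\ldots,f(z_M)$.

For $f=\psi_d$, \eqref{seed} shows that the same expression equals
\[
 \prod_{l=1}^{M-1}\bigl(-\omega_d^{(l-1)}/\nu_l\bigr)\cdot
 r_i(q^Mu'/\mu_d)\,r_i(pq^M\mu_d/u)\,\psi_d^{(M-1)}(z_i).
\]
With \eqref{star} this gives
\[
 \psi_d(z_i;\la^*)=c_d\,
 \frac{\Gamma(q^{(M+1)/2}u'z^{\pm1}/\mu_d)}{\Gamma(q^{(1-M)/2}uz^{\pm1}/\mu_d)}
 \sum_{k=1}^MC_{ik}(z)\,\psi_d(z_k),
\]
where $c_d\ne0$ is a constant and the matrix $(C_{ik})$ does not depend on $d$.
Taking determinants and using \eqref{Xi}, we get
\[
 \Xi_{\D}(z;\la^*)\propto\det\bigl(C_{ik}(z)\bigr)\,\Xi_{\D}(z;\la)
\]
for every $\D$ of length $M$. For $\D=(0,1,\ldots,M-1)$ we have $\ell=0$, so
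both denominators are non-zero constants by (i). Hence $\det(C_{ik})$ is a
non-zero constant. The statement about $P^+_{\D,n}$ is the same result for the
list $(\D,n)$ at $\la^+$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{os}
S.\,Odake and R.\,Sasaki,
``Multi-indexed Wilson and Askey-Wilson polynomials,''
J. Phys. {\bf A46} (2013) 045204, {\tt arXiv:1207.5584}.

\bibitem{gkm}
D.\,G\'omez-Ullate, N.\,Kamran and R.\,Milson,
``An extended class of orthogonal polynomials defined by a Sturm-Liouville
problem,'' J. Math. Anal. Appl. {\bf 359} (2009) 352-367.

\bibitem{os2}
S.\,Odake and R.\,Sasaki,
``Exactly solvable quantum mechanics and infinite families of multi-indexed
orthogonal polynomials,'' Phys. Lett. {\bf B702} (2011) 164-170;
``Multi-indexed ($q$-)Racah polynomials,'' J. Phys. {\bf A45} (2012) 385201.

\bibitem{gos}
L.\,Garc\'ia-Guti\'errez, S.\,Odake and R.\,Sasaki,
``Modification of Crum's theorem for `discrete' quantum mechanics,''
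Prog. Theor. Phys. {\bf 124} (2010) 1-26;
S.\,Odake and R.\,Sasaki,
``Casoratian identities for the Wilson and Askey-Wilson polynomials,''
J. Approx. Theory {\bf 193} (2015) 184-209.

\bibitem{odake}
S.\,Odake,
``Recurrence relations of the multi-indexed orthogonal polynomials,''
{\tt arXiv:1303.5820};
``Equivalences of the multi-indexed orthogonal polynomials,''
{\tt arXiv:1309.2346};
``Exactly solvable discrete quantum mechanical systems and multi-indexed
orthogonal polynomials of the continuous Hahn and Meixner-Pollaczek types,''
{\tt arXiv:1907.12218}.

\bibitem{rahman}
M.\,Rahman,
``An integral representation of a ${}_{10}\phi_9$ and continuous bi-orthogonal
${}_{10}\phi_9$ rational functions,'' Canad. J. Math. {\bf 38} (1986) 605-618;
J.\,A.\,Wilson, ``Orthogonal functions from Gram determinants,''
SIAM J. Math. Anal. {\bf 22} (1991) 1147-1155.

\bibitem{sz}
V.\,P.\,Spiridonov and A.\,S.\,Zhedanov,
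``Spectral transformation chains and some new biorthogonal rational
functions,'' Commun. Math. Phys. {\bf 210} (2000) 49-83.

\bibitem{sp}
V.\,P.\,Spiridonov, ``Theta hypergeometric integrals,''
Algebra i Analiz {\bf 15} (2003) no.\,6, 161-215, {\tt arXiv:math/0303205}.

\bibitem{zh}
A.\,Zhedanov,
``Biorthogonal rational functions and the generalized eigenvalue problem,''
J. Approx. Theory {\bf 101} (1999) 303-329.

\bibitem{lt}
Y.\,Luo and S.\,Tsujimoto,
``Exceptional Laurent biorthogonal polynomials through spectral
transformations of generalized eigenvalue problems,'' {\tt arXiv:2212.12429}.

\bibitem{dp}
A.\,J.\,Dur\'an and M.\,P\'erez,
``Admissibility condition for exceptional Laguerre polynomials,''
{\tt arXiv:1409.4901};
W.\,A.\,Haese-Hill, M.\,A.\,Halln\"as and A.\,P.\,Veselov,
``Complex exceptional orthogonal polynomials and quasi-invariance,''
Lett. Math. Phys. {\bf 106} (2016) 583-606.

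\bibitem{ros}
H.\,Rosengren,
``Rahman's biorthogonal rational functions and superconformal indices,''
{\tt arXiv:1612.05051}.

\bibitem{rains}
E.\,M.\,Rains, ``Transformations of elliptic hypergeometric integrals,''
Ann. of Math. {\bf 171} (2010) 169-243.

\bibitem{br}
F.\,J.\,van de Bult and E.\,M.\,Rains,
``Limits of elliptic hypergeometric biorthogonal functions,''
{\tt arXiv:1110.1456}.

\end{thebibliography}
\end{document}
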